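\documentclass[a4paper,UKenglish]{lipics}
\usepackage{tikz}
\theoremstyle{plain}
\newtheorem{proposition}[theorem]{Proposition}
\def\ca#1{{\cal#1}}
\def\crg{\mathop{\rm cr}}
\def\mc{\mathop{\rm mc}}
\let\sem\setminus
\newcommand{\tuple}[1]{\langle{#1}\rangle}
\def\nokernelhypo{\mbox{NP\,$\subseteq$\,coNP/poly}}

\title{Twin Grids Make Crossing Number Hard for Kernelization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\authorrunning{}
\Copyright{}

\begin{document}

\maketitle

\begin{abstract}
Hlin\v en\'y and Der\v n\'ar proved that deciding $\crg(G)\leq k$,
parameterized by~$k$, has no polynomial kernel unless \nokernelhypo,
even if $G$ is a planar graph plus one edge.
Their proof passes through tile crossing numbers and relies on the
Cabello--Mohar reduction from SAT to the anchored crossing number.
We give a short direct proof which needs neither.
We show that an optimal overlay of two identical weighted grids in a disc
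finds a maximum cut of a given graph,
and we cross-compose by arranging an odd number of such pairs along a cycle.
The NP-hardness of the crossing number of almost-planar graphs
is obtained as the case of a single pair.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The {\em crossing number} $\crg(G)$ is the least number of edge crossings
with which a graph $G$ can be drawn in the plane
(formal definitions are in Sections~\ref{sec:crossingn}
and~\ref{sec:parameterized}).
Computing it is NP-hard~\cite{GJ}, also for cubic graphs~\cite{Hcubic}.
Call $G$ {\em almost-planar} if $G\sem e$ is planar for some edge~$e$.
Even one such edge suffices for hardness:

\begin{theorem}[Cabello and Mohar~\cite{CM}]
\label{thm:CM}
It is NP-hard to decide, given an almost-planar graph $G$ and an
integer~$k$, whether $\crg(G)\leq k$.
\end{theorem}

With $k$ as the parameter, the problem is fixed-parameter
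tractable~\cite{Grohe,KR}, and so its instances can be reduced in polynomial
time to a size depending only on~$k$.
The theorem which we reprove says that this size is unlikely to be polynomial.

\begin{theorem}[Hlin\v en\'y and Der\v n\'ar~\cite{HD}]
\label{thm:nokernel}
Unless \nokernelhypo, the problem ``$\crg(G)\leq k$'' parameterized by
$k\geq1$ has no polynomial kernel, even if $G$ is required to be
a simple almost-planar graph.
\end{theorem}

The only earlier proof we know of, that of~\cite{HD}, has three stages.
The first one is quoted from~\cite{CM}. It reduces SAT to overlaying
a red and a blue planar graph in a disc, with prescribed {\em anchors} on the
boundary. These graphs are two different grids, with several scales of edge
weights, compensating weights and a special enforcing row.
(A later strengthening by Hlin\v en\'y~\cite{Hanch} starts from the same
construction.)
The second stage converts the overlay problem to the crossing number of
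twisted ``diagonally separated'' tiles.
The third one analyses a concatenation of such tiles and obtains
a cross-composition in the sense of~\cite{BJK}.

Our proof consists of one gadget and one parity argument, and it assumes
no hardness result about crossing numbers.
It quotes just the NP-hardness of {\sc Max-Cut} and the general
cross-composition theorem.
The new idea is to make the red and the blue grid {\em identical}
and to give them {\em the same anchors}.
In a cheap overlay every row and every column then runs next to its twin,
and the only freedom is which of the two comes first.
These binary choices need no gadgets to enforce them,
and by symmetry they affect the cost only in pairs,
so no compensating weights are needed either.
With a column for each vertex and a row for each edge of a graph~$H$,
the optimal cost is an explicit number minus the size of a maximum cut of~$H$
(Lemma~\ref{lem:twin}).

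To compose many instances, we attach their grids to consecutive parts of
an uncrossable cycle, and link each blue grid to the next red one;
see Figure~\ref{fig:ring}.
An instance costs nothing if its two grids lie on opposite sides of the cycle.
If the number of instances is odd, this can be arranged for all of them
but one, and that one may be chosen freely.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.1]
\small
\draw[red,thick] (1,0) rectangle (2.85,0.8);
\draw[blue,thick] (1.15,0) rectangle (3,0.95);
\node at (2,0.4) {$R_1\cup B_1$};
\draw[red,thick] (4,0) rectangle (6,0.8);   \node at (5,0.4) {$R_2$};
\draw[blue,thick] (4,0) rectangle (6,-0.8); \node at (5,-0.4) {$B_2$};
\draw[red,thick] (7,0) rectangle (9,-0.8);  \node at (8,-0.4) {$R_3$};
\draw[blue,thick] (7,0) rectangle (9,0.8);  \node at (8,0.4) {$B_3$};
\draw[line width=2pt] (0,0) -- (10,0);
\node[below] at (0.4,0) {$C$};
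\draw (0,0.3) -- node[above] {$f_3$} (1,0.3);
\draw (3,0.3) -- node[above] {$f_1$} (4,0.3);
\draw (6,-0.3) -- node[below] {$f_2$} (7,-0.3);
\draw (9,0.3) -- node[above] {$f_3$} (10,0.3);
\draw[dashed,gray] (0,-1) -- (0,1.1) (10,-1) -- (10,1.1);
\end{tikzpicture}
\end{center}
\caption{Three composed instances; the dashed lines are identified.
	All crossings occur between $R_1$ and~$B_1$.
	Without the link $f_3$, the grid $R_1$ could move below~$C$.}
\label{fig:ring}
\end{figure}

Several ideas here are borrowed.
Overlaying two anchored grids, hiding information in small perturbations of
large weights, and counting unavoidable crossings to exclude all others,
are due to Cabello and Mohar~\cite{CM}.
They also use a thick cycle and one extra edge to force the overlay,
a technique they credit to Mohar~\cite{Mohar}.
Selecting one instance by parity is the idea of
Hlin\v en\'y and Der\v n\'ar~\cite{HD}, and our cycle is a version of their
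concatenation without tiles.

\subparagraph*{Paper organization. }
Sections~\ref{sec:crossingn} and~\ref{sec:parameterized} collect standard
notions. The proof itself occupies Section~\ref{sec:twin} (the gadget)
and Section~\ref{sec:cross-composing} (the composition).
Section~\ref{sec:conclusion} records two by-products.

\section{Crossing numbers}
\label{sec:crossingn}

In a {\em drawing} of a graph, vertices are distinct points and edges are
simple curves which contain no vertices other than their ends.
A {\em crossing} is a common interior point of two edges.
There are finitely many crossings and none lies on three edges.
We draw on the sphere, which for crossing numbers is the same as the plane.

Edges may carry positive integer {\em weights}.
A crossing of edges of weights $w$ and $w'$ has {\em cost} $ww'$,
the cost of a drawing is the total cost of its crossings,
and $\crg(G)$ is the minimum cost of a drawing of~$G$.
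Subdividing an edge into two of the same weight does not change $\crg(G)$.
Weights are only a shorthand:

\begin{proposition}[folklore]
\label{pro:weighted}
If $G^+$ arises from $G$ by replacing every edge, of weight $w$ say,
with $w$ parallel edges of weight~$1$, then $\crg(G^+)=\crg(G)$.
\end{proposition}

\begin{proof}
Drawing the parallel edges side by side gives $\crg(G^+)\leq\crg(G)$.
Conversely, in a drawing of $G^+$ keep one edge of each bunch,
independently and uniformly at random.
A crossing between distinct bunches of sizes $w,w'$ survives with
probability $1/(ww')$ and then costs~$ww'$.
So the expected cost of the resulting drawing of $G$ is at most the
original number of crossings.
\end{proof}

Suppose that some vertices of a graph, its {\em anchors}, are given a cyclic
order. As in~\cite{CM}, an {\em anchored drawing} is a drawing in a closed
disc which meets the boundary exactly in the anchors, in the given order.

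\section{Parameterized complexity and kernelization}
\label{sec:parameterized}

A {\em polynomial kernel} for a parameterized problem
$\ca A\subseteq\Sigma^*\times\mathbb N$ is a polynomial-time algorithm
turning each instance $\tuple{z,k}$ into an equivalent one whose size and
parameter are bounded by a polynomial in~$k$.
An equivalence relation on $\Sigma^*$ is {\em polynomial} if it is decidable
in polynomial time and the strings of length at most $N$ fall into
$N^{O(1)}$ classes.

\begin{definition}[{\sc or}-cross-composition~\cite{BJK}]
A language $\ca L$ {\em{\sc or}-cross-composes} into $\ca A$ if there are
a polynomial equivalence relation and a polynomial-time algorithm which maps
any equivalent strings $z_1,\dots,z_t$ to an instance $\tuple{z,k}$ such that
\begin{itemize}
\item $k$ is bounded by a polynomial in $\max_s|z_s|+\log t$, and
\item $\tuple{z,k}\in\ca A$ exactly when some $z_s$ belongs to~$\ca L$.
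\end{itemize}
\end{definition}

\begin{theorem}[Bodlaender, Jansen and Kratsch~\cite{BJK}]
\label{thm:BJK}
Assume that some NP-hard language {\sc or}-cross-composes into~$\ca A$.
Then a polynomial kernel for $\ca A$ implies \nokernelhypo.
\end{theorem}

Our language is {\sc Max-Cut}.
Let $\mc(H)$ be the maximum, over all $2$-colourings of~$V(H)$,
of the number of edges whose ends have different colours.
Given a simple graph $H$ and an integer $1\leq c\leq|E(H)|$,
it is NP-hard to decide whether $\mc(H)\geq c$~\cite{GJS}.

\section{Twin grids}
\label{sec:twin}

Let $H$ be a simple graph with vertices $1,\dots,n$ and edges
$u_1v_1,\dots,u_mv_m$, where $m\geq1$ and $u_i<v_i$.
We number them, by any fixed rule, so that $u_1=1$.
Put $M=6m^2n$ and, for $0\leq j\leq n$,
\[
a_{i,j}=\begin{cases} M&\text{if } u_i\leq j<v_i,\\
	M+1&\text{otherwise}\end{cases}
\quad(1\leq i\leq m),
\qquad\quad b_i=M+i\quad(0\leq i\leq m).
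\]

\begin{definition}[twin grid]
\label{def:twin}
Across a rectangle draw $m$ horizontal segments
({\em rows} $1,\dots,m$ from the top) and $n$ vertical segments
({\em columns} $1,\dots,n$ from the left).
They form a plane {\em grid} whose vertices are the $mn$ intersection points
and the $2m+2n$ ends of the segments.
\begin{itemize}
\item The edges of row $i$ are numbered $0,\dots,n$ from the left,
and its edge $j$ has weight~$a_{i,j}$.
The edges of each column are numbered $0,\dots,m$ from the top,
and its edge $i$ has weight~$b_i$.
\item The ends of the segments are the anchors.
They are listed counterclockwise, from the left end $\alpha$ of row~$1$
to the top end $\omega$ of column~$1$.
\end{itemize}
The {\em twin grid} $W(H)=R\cup B$ consists of a red copy $R$ and a blue copy
$B$ of this grid which share their anchors and nothing else.
For later use, we subdivide the red edge at $\alpha$ by a vertex~$p$
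and the blue edge at $\omega$ by a vertex~$q$.
The halves keep the weight and the number of the original edge.
\end{definition}

Let
\[ K(H)=\sum_{i=1}^m\sum_{j=1}^n\big(a_{i,j}\,b_{i-1}+a_{i,j-1}\,b_i\big). \]
By the choice of $M$,
\begin{equation}
\label{eq:K}
2mnM^2\leq K(H)\leq 2mn(M+1)(M+m)<2mn(M^2+3mM)=(2mn+1)M^2 .
\end{equation}

\begin{lemma}
\label{lem:twin}
The minimum cost of an anchored drawing of $W(H)$ is $K(H)-\mc(H)$.
It is attained by a drawing in which the edges $p\alpha$ and $q\omega$ are
uncrossed and are, at $\alpha$ and $\omega$ respectively, the edges next to
the anchor-free boundary arc between $\omega$ and~$\alpha$.
\end{lemma}

\begin{proof}
A row and a column of different colours are vertex-disjoint paths whose ends
alternate on the boundary, so they cross.
This accounts for $2mn$ distinct crossings in every anchored drawing.
Every crossing costs at least~$M^2$, so by \eqref{eq:K} a drawing with any
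further crossing costs more than~$K(H)$.
For the lower bound we may thus assume that there is no further crossing.

Then the $2n$ columns are simple arcs, disjoint except for common anchors,
and every row meets every column exactly once:
in a vertex if their colours agree, and in a crossing otherwise.
A column $\gamma$ splits the disc into a left and a right part.
A row, followed from its left end, stays in the left part until it meets
$\gamma$ and stays in the right part afterwards.
Every other column lies in one of these parts.
Hence all rows meet the columns in the same order, in which both copies of
column $j$ precede both copies of column $j+1$.
Let $x_j\in\{\text{red},\text{blue}\}$ be the colour of the copy of column $j$
that comes first.
Symmetrically, let $y_i$ be the colour of the copy of row $i$ that
the columns, followed from the top, meet first.

\begin{figure}[t]
\begin{center}
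\begin{tikzpicture}[scale=0.9]
\small
\begin{scope}
\draw[red,thick] (-1.8,1) -- (2.8,1) (0,-0.8) -- (0,1.8);
\draw[blue,thick,dashed] (-1.8,0) -- (2.8,0) (1,-0.8) -- (1,1.8);
\fill[red] (0,1) circle (3pt); \fill[blue] (1,0) circle (3pt);
\node[above right] at (1,1) {$a_{i,j}\,b_{i-1}$};
\node[below left] at (0,0) {$a_{i,j-1}\,b_i$};
\node at (0.5,-1.3) {$x_j=y_i$};
\end{scope}
\begin{scope}[xshift=6.5cm]
\draw[red,thick] (-1.8,0) -- (2.8,0) (0,-0.8) -- (0,1.8);
\draw[blue,thick,dashed] (-1.8,1) -- (2.8,1) (1,-0.8) -- (1,1.8);
\fill[red] (0,0) circle (3pt); \fill[blue] (1,1) circle (3pt);
\node[above left] at (0,1) {$a_{i,j-1}\,b_{i-1}$};
\node[below right] at (1,0) {$a_{i,j}\,b_i$};
\node at (0.5,-1.3) {$x_j\neq y_i$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The copies of row $i$ and column $j$, with the costs of their two
	crossings. Swapping red (solid) and blue (dashed) changes no cost.}
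\label{fig:cell}
\end{figure}

These colours determine which edges cross; see Figure~\ref{fig:cell}.
A row of colour $x_j$ crosses column $j$ of the opposite colour with its
edge~$j$, and a row of the other colour does so with its edge $j-1$.
Likewise, a column of colour $y_i$ crosses row $i$ of the opposite colour with
its edge~$i$, and a column of the other colour does so with its edge $i-1$.
So the two crossings between the copies of row $i$ and column $j$ cost
\[
a_{i,j}\,b_{i-1}+a_{i,j-1}\,b_i\quad\text{if }x_j=y_i,
\qquad\quad
a_{i,j}\,b_i+a_{i,j-1}\,b_{i-1}\quad\text{if }x_j\neq y_i .
\]
The second value minus the first one is
$(a_{i,j}-a_{i,j-1})(b_i-b_{i-1})$, which equals $-1$ for $j=u_i$,
$+1$ for $j=v_i$, and $0$ otherwise.
Writing $[\,\cdot\,]$ for the $0/1$ truth value, the drawing therefore costs
\begin{equation}
\label{eq:cost}
K(H)+\sum_{i=1}^m\big([x_{v_i}\neq y_i]-[x_{u_i}\neq y_i]\big).
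\end{equation}
The $i$-th summand is $0$ if $x_{u_i}=x_{v_i}$.
Otherwise it is $\pm1$, and it is $-1$ exactly when $y_i\neq x_{u_i}$.
Since $x$ is a $2$-colouring of $V(H)$, the cost is at least $K(H)-\mc(H)$.

Conversely, let $x$ be a colouring attaining $\mc(H)$, with $x_1$ blue,
and let $y_i$ be the colour opposite to~$x_{u_i}$.
Replace each segment of Definition~\ref{def:twin} by two close parallel
copies which meet only at the anchors, ordered as $x$ and $y$ prescribe.
This drawing has just the $2mn$ unavoidable crossings, and by \eqref{eq:cost}
it costs $K(H)-\mc(H)$.
Its leftmost column is blue, and its topmost row is red because $u_1=1$.
Placing $p$ close to $\alpha$ and $q$ close to $\omega$ gives the last claim.
\end{proof}

\section{Cross-composing}
\label{sec:cross-composing}

Call two {\sc Max-Cut} instances $\tuple{H,c}$ equivalent if they have the
same value of $K(H)-c$.
By \eqref{eq:K} this value is a positive integer of order $O(m^5n^3)$,
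so the equivalence is polynomial.
(Malformed strings form one more class, on which we output a fixed
no-instance.)

\begin{lemma}
\label{lem:compose}
Let $\tuple{H_1,c_1},\dots,\tuple{H_t,c_t}$ be {\sc Max-Cut} instances with
$K(H_s)-c_s=k$ for all~$s$.
In polynomial time one can construct a simple almost-planar graph which has
crossing number at most $k$ if and only if $\mc(H_s)\geq c_s$ for some~$s$.
\end{lemma}

\begin{proof}
Repeating an instance if necessary, assume that $t$ is odd,
and read indices modulo~$t$.
Take disjoint twin grids $W(H_s)=R_s\cup B_s$, with the special vertices
$\alpha_s,\omega_s,p_s,q_s$.
We form a weighted graph $G$ (Figure~\ref{fig:ring}) by adding
\begin{itemize}
\item a cycle $C$, with all edges of weight $k+1$, which visits the anchors of
$W(H_1)$ in their order from $\alpha_1$ to $\omega_1$, then those of $W(H_2)$,
and so on, and
\item for each $s$ an edge $f_s=q_sp_{s+1}$ of weight~$1$, called a {\em link}.
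\end{itemize}

{\em The graph $G\sem f_t$ is planar.}
Draw $C$ as the equator.
For odd $s$ put $R_s$ to the south of $C$ and $B_s$ to the north,
and for even $s$ do the opposite.
Each grid is drawn without crossings in a thin disc bordering the part of $C$
from $\alpha_s$ to~$\omega_s$.
For $s<t$ the grids $B_s$ and $R_{s+1}$ are on the same side of~$C$.
Hence the path $q_s\,\omega_s\,\alpha_{s+1}\,p_{s+1}$ runs along the boundary
of a face, and $f_s$ can be drawn alongside it with no crossing.

\smallskip
{\em If $\mc(H_s)\geq c_s$ for some $s$, then $\crg(G)\leq k$.}
The construction is cyclically symmetric, so let $s=1$.
In the drawing just described, replace $R_1$ and $B_1$ by the optimal drawing
of $W(H_1)$ from Lemma~\ref{lem:twin}, placed in the northern disc.
As $t$ is odd, $B_t$ is in the north too, and so $B_r$ and $R_{r+1}$ are now
on the same side for every~$r$.
By the last claim of Lemma~\ref{lem:twin}, all $t$ links can be drawn as
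before with no crossing.
The total cost is $K(H_1)-\mc(H_1)\leq k$.

\smallskip
{\em If $\crg(G)\leq k$, then $\mc(H_s)\geq c_s$ for some~$s$.}
In a drawing of cost at most $k$ no edge of $C$ is crossed,
so $C$ divides the sphere into two discs.
A grid stays connected when its anchors are deleted,
and each of its edges has an end which is not an anchor.
So each of the $2t$ grids lies in one of the discs,
and the link $f_s$ forces $B_s$ and $R_{s+1}$ into the same one.
If $R_s$ and $B_s$ were in different discs for all~$s$, then the cyclic
sequence $R_1,\dots,R_t$ would alternate between the discs,
which is impossible for odd~$t$.
Thus some $W(H_s)$ has an anchored drawing of cost at most $k=K(H_s)-c_s$,
and Lemma~\ref{lem:twin} yields $\mc(H_s)\geq c_s$.

\smallskip
Finally, pass to the graph $G^+$ of Proposition~\ref{pro:weighted}
and subdivide each edge other than the links, to get a simple graph
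with the same crossing number.
This takes polynomial time, as all weights are polynomially bounded.
Since $f_t$ has weight~$1$, it remains a single edge whose removal leaves
a planar graph.
\end{proof}

The parameter $k$ is polynomial in the size of a single instance.
So Lemma~\ref{lem:compose} is an {\sc or}-cross-composition of {\sc Max-Cut}
into the crossing number problem for simple almost-planar graphs,
and Theorem~\ref{thm:BJK} completes the proof of Theorem~\ref{thm:nokernel}.

\section{Conclusion}
\label{sec:conclusion}

We have derived the kernelization lower bound for almost-planar graphs
directly from {\sc Max-Cut}.
The two hardness results on which the original proof was built come out
as by-products.

First, Lemma~\ref{lem:compose} with $t=1$ proves Theorem~\ref{thm:CM}.
Second, in the terminology of~\cite{HD}, the crossing number of twisted planar
tiles is NP-hard.
To see this, add to $W(H)$ a path $Q$ of weight $K(H)+1$ through the anchors
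from $\alpha$ to~$\omega$, and pendant edges $pp'$ and $qq'$ of weight~$1$.
Take $(p',\alpha)$ and $(q',\omega)$ as the walls.
Drawing $R$ and $B$ on opposite sides of $Q$ shows that this tile is twisted
planar. In a tile drawing of cost at most $K(H)$ the path $Q$ is uncrossed,
and both grids lie on the same side of it.
Hence the tile crossing number is $K(H)-\mc(H)$ by Lemma~\ref{lem:twin}.

Hlin\v en\'y and Der\v n\'ar~\cite{HD} conjectured that
the kernelization lower bound also holds for cubic graphs and for graphs with
a prescribed rotation system.
Our argument does not reach these cases, since moving a grid across $C$
changes the rotations at its vertices.

\end{document}
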